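\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}
\newcommand{\D}{{\mathcal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tr}{\mathop{\rm tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{On the size of spheres of biregular relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma=(V,E)$ be a finite relation without loops in which every vertex has $r$ successors and $r$ predecessors. Suppose that two distinct vertices share at most $\lambda$ successors and at most $\lambda$ predecessors. Then all but at most
$$2^{25}\,\frac{\lambda}{r}\,|V|$$
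vertices lie on $r$ openly disjoint cycles. Around such a vertex every sphere, up to the first one containing a predecessor, has at least $r$ elements. These conclusions were known for vertex-transitive graphs.

In particular, a question of Seymour has a positive answer, and the Ho\`ang--Reed conjecture holds, for biregular relations with $\lambda<2^{-25}r$. For arbitrary $\lambda$, all but $9\varepsilon|V|$ vertices lie on more than $\varepsilon r$ openly disjoint cycles. We also give examples in which no vertex lies on more than $(4/5+o(1))r$ such cycles.
\end{abstract}

\section{Introduction}

Behzad, Chartrand and Wall \cite{BCW} conjectured in 1970 that an $r$-biregular directed graph of girth $g$ has at least $r(g-1)+1$ vertices. Caccetta and H\"aggkvist \cite{CH} conjectured in 1978 that it is enough to have outdegree at least $r$ at each vertex. Seymour later proposed a local form.

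\begin{conj}[Seymour, see \cite{H06}]\label{conj}
A directed graph of finite girth $g$ has a vertex $v$ whose ball of radius $g-2$ contains at least $1+(g-2)d^+(v)$ vertices.
\end{conj}

The case $g=4$ follows from the second neighbourhood conjecture, recently proved by OpenAI \cite{OAI}; see also \cite{BCCT}. Hamidoune \cite{H06} proved Conjecture \ref{conj} for vertex-transitive graphs. He showed that in such a graph a sphere has at least $r$ elements as long as the corresponding ball contains no predecessor of its centre.

There is a natural explanation for a bound of this kind. Let $c(v)$ be the largest number of cycles through $v$ any two of which meet only in $v$. Each of these cycles crosses each of the spheres above, so all these spheres have at least $c(v)$ elements. Seymour asked the following in 2005.

\begin{problem}[Seymour, see \cite{M1,St}]\label{prob}
Does every $r$-biregular directed graph have a vertex $v$ with $c(v)=r$?
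\end{problem}

A graph with such a vertex also satisfies the conjecture of Ho\`ang and Reed \cite{HR}. This conjecture asks for $r$ cycles, each meeting the union of the earlier ones in at most one vertex.

Thomassen \cite{T} showed that large minimum degrees do not force $c(v)\ge3$ at any vertex, so regularity matters. Mader \cite{M1,M2} answered Problem \ref{prob} positively for $r\le3$, for vertex-transitive graphs, and for graphs of connectivity at least $r-2$. He gave counterexamples for every $r\ge8$. Let $c_r$ be the minimum of $\max_v c(v)$ over all $r$-biregular directed graphs. Steiner \cite{St} proved in 2026 that $c_r\ge 3r/22$, thereby confirming Mader's conjecture that $c_r\to\infty$. The best bounds known to us are those of Chen, Wu and Chen \cite{CWC}:
$$\lceil r/6\rceil\le c_r\le 5\lceil r/6\rceil .$$
These lower bounds concern a single vertex and lose a constant factor.

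Our main result gives the exact value at almost every vertex, with no assumption of symmetry or of connectivity:

\medskip
{\it Let $\Gamma$ be $r$-biregular on $n$ vertices, and suppose that two distinct vertices share at most $\lambda$ successors and at most $\lambda$ predecessors. Then $c(v)=r$ for all but at most $2^{25}\lambda n/r$ vertices $v$.}
\medskip

Thus every counterexample to Problem \ref{prob} contains two vertices sharing a fixed proportion of their successors or of their predecessors. With no hypothesis on $\lambda$ we prove
$$\sum_v \frac1{c(v)}<\frac{9n}{r}.$$
So the linear bound found by Steiner at one vertex holds at almost all vertices. Finally we show that $c_r\le4\lceil (r+1)/5\rceil$.

These results do not settle the conjectures above in general. When $\lambda$ is comparable to $r$ we obtain them only up to a constant factor. We neither determine $\lim c_r/r$ nor improve its lower bound $1/6$.

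As in \cite{St}, regularity is used to turn a small set of separating vertices into a small undirected cut. We then count the vertices affected by all such cuts at once, using variants of Foster's theorem \cite{F} on the sum of the effective resistances of a network. Bounding the number of small Laplacian eigenvalues by a Frobenius norm is a standard device. Our last construction follows the plan of the examples in \cite{CWC}: a graph and its reverse are joined through a few vertices.

\section{Terminology}

A {\em relation} is a pair $\Gamma=(V,E)$ with $V$ finite and $E\subset V\times V$. We put $n=|V|$ and call the elements of $E$ {\em arcs}. The set of successors of $x$ is $\Gamma(x)$, and $\Gamma(X)$ is the union of these sets over $x\in X$. The reverse relation is $\Gamma^-$. Paths and cycles are directed, and cycles of length two are allowed.

Except in the last section, $\Gamma$ has no loops and is {\em biregular} of degree $r\ge1$, that is,
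$$|\Gamma(x)|=|\Gamma^-(x)|=r\qquad(x\in V).$$
Its {\em codegree} $\lambda$ is the maximum of $|\Gamma(x)\cap\Gamma(y)|$ and $|\Gamma^-(x)\cap\Gamma^-(y)|$ over distinct $x,y$. Note that $\lambda\ge1$ if $r\ge2$. We put $t(x)=|\Gamma(x)\cap\Gamma^-(x)|$, and call $\Gamma$ {\em antisymmetric} if $t$ vanishes identically.

The {\em ball} $B_j(v)$ consists of the vertices that can be reached from $v$ by a path of length at most $j$. The {\em sphere} of radius $j\ge 1$ is $B_j(v)\setminus B_{j-1}(v)$. In \cite{H06} a loop is added at every vertex, so the degree there is our $r+1$.

For $X\subset V$, let $e(X)$ be the number of arcs leaving $X$. By biregularity it is also the number of arcs entering $X$. In particular every arc lies on a cycle. We write $\one_X$ for the indicator function of $X$.

\section{Connectivity}

A {\em separator} of $v$ is a subset of $V\setminus\{v\}$ meeting every cycle through $v$. Split $v$ into a source and a sink. Menger's theorem then shows that $c(v)$ is the smallest size of a separator of $v$. Since $\Gamma(v)$ is a separator, and every separator contains $\Gamma(v)\cap\Gamma^-(v)$, we have
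$$1\le c(v)\le r,\qquad t(v)\le c(v).$$

\begin{lemma}\label{sphere}
Let $j\ge1$. If $B_{j-1}(v)\cap\Gamma^-(v)=\emptyset$, then $|B_j(v)\setminus B_{j-1}(v)|\ge c(v)$.
\end{lemma}

\begin{proof}
A cycle through $v$ contains a predecessor of $v$, whose distance from $v$ is at least $j$. Along an arc this distance increases by at most one. Hence the sphere of radius $j$ is a separator of $v$.
\end{proof}

Let $S$ be a separator of $v$. Let $A$ be the set of vertices $x\ne v$ for which some path from $v$ to $x$ avoids $S$. Let $B$ be defined in the same way using paths from $x$ to $v$. We call $A$ and $B$ the {\em sides} of $S$.

\begin{lemma}\label{sides}
We have $A\cap B=A\cap\Gamma^-(v)=\emptyset$ and $\Gamma(A\cup\{v\})\subset A\cup S$. If $A\subset X\subset A\cup S$, then $e(X)\le r|S|$.
\end{lemma}

\begin{proof}
A vertex of $A\cap B$ or of $A\cap\Gamma^-(v)$ would give a closed walk through $v$ avoiding $S$, and hence a cycle through $v$ avoiding $S$. The inclusion now follows from the definition of $A$. An arc leaving $X$ therefore starts in $S\cap X$ or ends in $S\setminus X$. Each vertex of $S$ accounts for at most $r$ such arcs.
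\end{proof}

\section{Resistances}

Let $P$ be the adjacency matrix of $\Gamma$ divided by $r$, so that $Pg(x)$ is the mean of $g$ over $\Gamma(x)$. It is doubly stochastic. Hence $P$ and $P^T$ are contractions for the Euclidean norm. Put $L=2I-P-P^T$ and
$$\D(g)=g^TLg=\frac1r\sum_{(x,y)\in E}(g(x)-g(y))^2 .$$
Thus $\D(\one_X)=2e(X)/r$ and $\D(g)\le4\|g\|^2$. We also have
\begin{equation}\label{step}
\|g-Pg\|^2=\D(g)-(\|g\|^2-\|Pg\|^2)\le\D(g),
\end{equation}
and the same inequality holds for $P^T$. The kernel of $L$ consists of the functions constant on each component. These functions are fixed by $P$ and $P^T$.

Fix an orthonormal basis $f_1,\dots,f_n$ of eigenvectors of $L$, with eigenvalues $\mu_1,\dots,\mu_n$. The {\em resistance} of a linear form $\ell$ vanishing on $\ker L$ is
$$R(\ell)=\sum_{\mu_k>0}\frac{\ell(f_k)^2}{\mu_k}.$$
By the Cauchy--Schwarz inequality, every function $g$ satisfies
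\begin{equation}\label{cs}
\ell(g)^2\le R(\ell)\,\D(g).
\end{equation}

Put $Q=P^2$. For a vertex $v$ and an arc $(x,y)$, define
$$\ell_v(g)=Qg(v)-Q^Tg(v),\qquad \ell_{xy}(g)=Qg(x)-Qg(y).$$
These forms vanish on $\ker L$.

\begin{proposition}\label{foster}
If $r\ge2$, then
$$\sum_{v\in V}R(\ell_v)\le\frac{256\,\lambda n}{r^2},\qquad
\sum_{(x,y)\in E}R(\ell_{xy})\le\frac{328\,\lambda n}{r}.$$
\end{proposition}

\begin{proof}
Put $h=\tr(Q^TQ)$, so that $h=\sum_k\|Qf_k\|^2=\sum_k\|Q^Tf_k\|^2$. The matrices $P^TP$ and $PP^T$ are symmetric and stochastic. Their diagonal entries equal $1/r$, and their other entries are at most $\lambda/r^2$. In each of them the sum of the squares of the entries is therefore at most $n(1+\lambda)/r^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{h}
h=\tr\big((P^TP)(PP^T)\big)\le 2\lambda n/r^2 .
\end{equation}

Since $f_k-Qf_k=(I+P)(f_k-Pf_k)$, inequality (\ref{step}) gives
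$$\|f_k-Qf_k\|\le2\sqrt{\mu_k},$$
and likewise for $Q^T$. Call $k$ {\em slow} if $0<\mu_k\le1/16$. A slow index satisfies $\|Qf_k\|\ge1/2$, so there are at most $4h$ slow indices.

The sum $\sum_v\ell_v(f_k)^2=\|Qf_k-Q^Tf_k\|^2$ is at most $16\mu_k$. It is also at most $2\|Qf_k\|^2+2\|Q^Tf_k\|^2$. Use the first bound for slow indices and the second when $\mu_k>1/16$. We obtain
$$\sum_vR(\ell_v)\le16\cdot4h+16\cdot4h=128h.$$

Next, $\frac1r\sum_{(x,y)\in E}\ell_{xy}(f_k)^2=\D(Qf_k)$. This is at most $4\|Qf_k\|^2$. It is also at most $25\mu_k$, since
$$\sqrt{\D(Qf_k)}\le\sqrt{\D(f_k)}+2\|Qf_k-f_k\|\le5\sqrt{\mu_k}.$$
Splitting the indices as before gives
$$\frac1r\sum_{(x,y)\in E}R(\ell_{xy})\le25\cdot4h+16\cdot4h=164h.$$
Both assertions follow from (\ref{h}).
\end{proof}

For arbitrary codegree we use the one-step forms $m_v(g)=Pg(v)-P^Tg(v)$. Here a direct computation gives a good constant.

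\begin{proposition}\label{trace}
We have
$$\sum_{v\in V}R(m_v)<\frac{3n}{r}+\frac1{r^2}\sum_{v\in V}t(v).$$
\end{proposition}

\begin{proof}
Let $G$ be the inverse of $L$ on $H=(\ker L)^\perp$, extended by zero on $\ker L$. Put
$$M=I-P,\qquad K=P-P^T=L-2M,\qquad N=I-P^TP.$$
These matrices and their transposes vanish on $\ker L$. The matrix $N$ is positive semidefinite, and $M^TM=L-N$. As there are no loops, $\tr M=n$ and $\tr L=2n$. Also $\tr(GL)=\dim H<n$. Hence
$$\sum_vR(m_v)=\tr(KGK^T)=\tr L-4\tr M+4\tr(GM^TM)<2n-4\tr(GN).$$

For $\mu>0$ we have $1/\mu\ge1-\mu/4$. Thus $G-(I-L/4)$ is positive semidefinite on $H$, and
$$\tr(GN)\ge\tr\Big(\Big(\frac I2+\frac{P+P^T}4\Big)N\Big)
=\frac n2-\frac n{2r}-\frac{T}{2r^3},$$
where $T=r^3\tr(PP^TP)$. It follows that $\sum_vR(m_v)<2n/r+2T/r^3$.

Now $T$ is the sum over $z\in V$ of the number of arcs with both ends in $\Gamma(z)$. This number is at most $r^2/2+\frac12\sum_{x\in\Gamma(z)}t(x)$. Therefore $T\le nr^2/2+\frac r2\sum_xt(x)$, and the result follows.
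\end{proof}

\section{Cycles and balls}

\begin{theorem}\label{main}
Let $\Gamma$ be a biregular relation without loops, of degree $r$ and codegree $\lambda$, on $n$ vertices. Then $c(v)=r$ for all but at most $2^{25}\lambda n/r$ vertices $v$.
\end{theorem}

\begin{proof}
The result is clear for $r=1$. Assume $r\ge2$ and put $\eta=\lambda/r$. We may assume $\eta<2^{-25}$. Since $\lambda\ge1$, this gives $r>2^{25}$.

For every vertex $v$ with $c(v)<r$, choose a separator $S$ with $|S|<r$, and let $A$ and $B$ be its sides. By Lemma \ref{sides},
\begin{equation}\label{energy}
\D(\one_A)\le2|S|<2r.
\end{equation}
We count these vertices in three cases.

\medskip
{\bf Case 1.} $Q\one_A(v)>3/4$ and $Q^T\one_B(v)>3/4$.

Since $A\cap B=\emptyset$, we have $Q^T\one_A(v)<1/4$. Hence $\ell_v(\one_A)>1/2$. By (\ref{cs}) and (\ref{energy}), $R(\ell_v)>1/(8r)$. Proposition \ref{foster} shows that this case contains at most $2^{11}\eta n$ vertices.

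\medskip
{\bf Case 2.} $Q\one_A(v)\le3/4$.

For every vertex $w$ put
$$\rho(w)=\sum_{u\in\Gamma(w)}R(\ell_{wu})+\frac1r\sum_{u\in\Gamma(w)}\ \sum_{y\in\Gamma^-(u)}R(\ell_{yu}).$$
When we sum over $w$, each arc occurs once in the first sum and $r$ times in the second. By Proposition \ref{foster},
\begin{equation}\label{rho}
\sum_{w\in V}\rho(w)\le656\,\eta n.
\end{equation}
We shall prove that $\rho(v)\ge2^{-14}$. Put $\varphi=Q\one_A$ and
$$W=\sum_{u\in\Gamma(v)}(\varphi(v)-\varphi(u))^2+\frac1r\sum_{u\in\Gamma(v)}\ \sum_{y\in\Gamma^-(u)}(\varphi(y)-\varphi(u))^2 .$$
By (\ref{cs}), $W\le\rho(v)\D(\one_A)$. So we need a lower bound for $W$.

Let $Y$ be the set of vertices with at least $r/32$ successors in $S$. Then $|Y|<64$. Indeed, $64$ such vertices would give
$$|S|\ge64\cdot\frac r{32}-\binom{64}{2}\lambda>r.$$
We have $P\one_S<1/32$ outside $Y$. Hence $Q\one_S\le1/32+64/r$ everywhere. A walk that starts in $A$ stays in $A$ until it meets $S$. Consequently
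\begin{equation}\label{high}
\varphi(y)\ge1-P\one_S(y)-Q\one_S(y)\ge7/8\qquad(y\in A\setminus Y).
\end{equation}

Put $a=|A\cap\Gamma(v)|$. Since $\Gamma(v)\subset A\cup S$ and $|S|<r$,
\begin{equation}\label{a}
a=r-|S\cap\Gamma(v)|>|S\setminus\Gamma(v)|.
\end{equation}
As $\varphi(v)\le3/4$, each $u\in(A\cap\Gamma(v))\setminus Y$ contributes at least $1/64$ to $W$.

Suppose first that there is a vertex $y\in A\cap Y$. Then $y\ne v$, so at most $\lambda$ of its successors lie in $\Gamma(v)$. By (\ref{a}),
$$a>r/32-\lambda\ge r/64.$$
Thus $W\ge(a-64)/64\ge2^{-13}r$. Now (\ref{energy}) gives $\rho(v)\ge2^{-14}$.

Suppose next that $A\cap Y=\emptyset$. For $s\in S\cap\Gamma(v)$ put $b(s)=|A\cap\Gamma^-(s)|$, and note that $b(s)\le r$. If $\varphi(s)\ge13/16$, the arc $(v,s)$ contributes at least $1/256$ to the first sum in $W$. If $\varphi(s)<13/16$, then by (\ref{high}) the arcs from $A$ to $s$ contribute at least $b(s)/(256r)$ to the second term. In both situations the terms with $u=s$ contribute at least $b(s)/(256r)$. Every arc leaving $A$ ends in $S$. Using (\ref{a}), we get
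$$256\,W\ \ge\ a+\frac1r\sum_{s\in S\cap\Gamma(v)}b(s)
\ \ge\ |S\setminus\Gamma(v)|+\frac1r\sum_{s\in S\cap\Gamma(v)}b(s)
\ \ge\ \frac{e(A)}r=\frac{\D(\one_A)}2 .$$
Since $a\ge1$, some arc from $v$ enters $A$, so $\D(\one_A)>0$. Hence $\rho(v)\ge2^{-9}$.

In either event $\rho(v)\ge2^{-14}$. By (\ref{rho}), this case contains at most $656\cdot2^{14}\eta n$ vertices.

\medskip
{\bf Case 3.} $Q^T\one_B(v)\le3/4$.

Reversing $\Gamma$ preserves the degree, the codegree and the separators. It exchanges $A$ with $B$ and $Q$ with $Q^T$. So this is Case 2 for $\Gamma^-$, and the same bound applies.

\medskip
The three cases together contain at most $(2^{11}+2\cdot656\cdot2^{14})\eta n<2^{25}\eta n$ vertices.
\end{proof}

The next result needs no hypothesis on the codegree.

\begin{theorem}\label{mean}
Let $\Gamma$ be a biregular relation without loops, of degree $r$, on $n$ vertices. Then
$$\sum_{v\in V}\frac1{c(v)}<\frac{9n}r .$$
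If $\Gamma$ is antisymmetric, $9$ may be replaced by $6$.
\end{theorem}

\begin{proof}
Let $S$ be a separator of $v$ with $|S|=c(v)$, and let $A$ and $B$ be its sides. Put
$$X=A\cup\big((S\cap\Gamma(v))\setminus\Gamma^-(v)\big).$$
By Lemma \ref{sides}, $X$ contains $\Gamma(v)\setminus\Gamma^-(v)$, is disjoint from $\Gamma^-(v)$, and satisfies $\D(\one_X)\le2c(v)$. Hence $m_v(\one_X)=1-t(v)/r$, and (\ref{cs}) gives
$$R(m_v)\ge\frac{(1-t(v)/r)^2}{2c(v)}.$$
Insert this in Proposition \ref{trace} and multiply by $2r$. We obtain
$$\sum_v\frac r{c(v)}<6n+\sum_v\Big(\frac{2t(v)}{c(v)}+\frac{2t(v)}r-\frac{t(v)^2}{r\,c(v)}\Big).$$
The last sum vanishes if $\Gamma$ is antisymmetric. In general, the expression in brackets increases with $t(v)$ on $[0,c(v)]$. It is therefore at most $2+c(v)/r\le3$.
\end{proof}

We can now say how much of the theorem of \cite{H06} remains true without automorphisms.

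\begin{corollary}\label{balls}
Let $\Gamma$ be as in Theorem \ref{main} and let $\varepsilon>0$. Call $j\ge1$ admissible for $v$ if $B_{j-1}(v)\cap\Gamma^-(v)=\emptyset$.
\begin{enumerate}
\item[(i)] All but at most $2^{25}\lambda n/r$ vertices $v$ satisfy $|B_j(v)\setminus B_{j-1}(v)|\ge r$ for every admissible $j$.
\item[(ii)] All but at most $9\varepsilon n$ vertices $v$ satisfy $c(v)>\varepsilon r$, and hence $|B_j(v)\setminus B_{j-1}(v)|>\varepsilon r$ for every admissible $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{sphere} with Theorems \ref{main} and \ref{mean}. For (ii), note that each vertex with $c(v)\le\varepsilon r$ contributes at least $1/(\varepsilon r)$ to the sum in Theorem \ref{mean}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a biregular relation without loops, of degree $r$, girth $g$ and codegree $\lambda<2^{-25}r$. Then some vertex $v$ lies on $r$ openly disjoint cycles, and
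$$|B_j(v)|\ge1+jr\qquad(1\le j\le g-1).$$
In particular $\Gamma$ satisfies Conjecture \ref{conj}, the Behzad--Chartrand--Wall conjecture and the Ho\`ang--Reed conjecture.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives a vertex with $c(v)=r$. Every $j\le g-1$ is admissible for it, so Lemma \ref{sphere} applies.
\end{proof}

\section{Examples}

Part (ii) of Corollary \ref{balls}, and hence Theorem \ref{mean}, is best possible up to the constant. Let $1\le s\le r$. Take disjoint sets $K_0,K_1$ of size $r$ and $G_0,G_1$ of size $s$. Put a biregular relation of degree $r-s$ without loops on each $K_i$. Add all arcs from $K_i$ to $G_i$ and from $G_i$ to $K_{1-i}$. The result is biregular of degree $r$. For $v\in G_i$ the radius $2$ is admissible, and the corresponding sphere is $G_{1-i}$. Thus a proportion $s/(r+s)$ of the vertices has an admissible sphere of size $s$, and satisfies $c(v)\le s$.

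The last result shows that, for large codegree, all vertices may miss the value $r$ by a wider margin than was known.

\begin{theorem}
For every $r\ge 1$ we have $c_r\le4\lceil(r+1)/5\rceil$.
\end{theorem}

\begin{proof}
We first build a relation $\Theta$ of degree $5$ with a few loops. For $i\in\{1,2\}$ write $i'=3-i$ and $W_i=\{w_{i1},w_{i2},w_{i3},w_{i4}\}$. Let $F$ be the relation on $W_1\cup W_2$ consisting of
\begin{itemize}
\item the paths $w_{i1}\to w_{i2}\to w_{i3}\to w_{i4}$ and a loop at each $w_{i4}$;
\item all arcs from $W_i$ to $\{w_{i'1},w_{i'2},w_{i'3}\}$.
\end{itemize}
Let $\tilde F$ be a disjoint copy of $F^-$, with vertices $\tilde w_{ik}$ forming sets $\tilde W_i$. A {\em block} consists of $F$, $\tilde F$ and two {\em gates} $g_1,g_2$. It has, in addition, all arcs from $W_i$ to $g_i$, all arcs from $g_i$ to $\tilde W_i$, and the arcs $g_i\to g_{i'}$.

The relation $\Theta$ consists of two blocks. From the copy of $\tilde F$ in each block to the copy of $F$ in the other, we add the arcs
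$$\tilde w_{i4}\to w_{14},\qquad\tilde w_{i4}\to w_{24},\qquad\tilde w_{i4}\to w_{i1},\qquad\tilde w_{i1}\to w_{i4}\qquad(i=1,2).$$
Exchanging $w_{ik}$ and $\tilde w_{ik}$ within each block is an isomorphism from $\Theta$ to $\Theta^-$. The gates and the vertices of $F$ have five successors and five predecessors each. Hence $\Theta$ is biregular of degree $5$.

Put $m=\lceil(r+1)/5\rceil$. Replace each vertex by $m$ copies, and each arc or loop by all $m^2$ corresponding pairs. Let $\sigma$ fix the vertices $w_{i4}$ and $\tilde w_{i4}$, and exchange $i$ with $i'$ on all other vertices of each block. Every pair $(y,\sigma(y))$ is an arc of $\Theta$. Delete the arc from the $k$th copy of $y$ to the $k$th copy of $\sigma(y)$, for all $y$ and $k$. This leaves a biregular relation of degree $5m-1$ without loops.

We exhibit a separator of size at most $4m$ for each vertex $v$. By the isomorphism above, three cases suffice.

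If $v$ is a copy of $w_{ik}$ with $k\le3$, take the copies of $w_{i'1},w_{i'2},w_{i'3}$ and $g_i$ in its block. Every arc leaving the copies of $W_i$ ends in this set, and no cycle within the copies of $W_i$ contains $v$.

If $v$ is a copy of $w_{i4}$, take the other copies of $w_{i4}$, the copies of $w_{i3}$, and the copies of the two gates of the other block. A cycle avoiding the first two sets reaches $v$ from the part $\tilde F$ of the other block. That part can be entered only through the gates of its block.

If $v$ is a copy of $g_i$, take the copies of the other three gates. A cycle leaving $v$ either goes to a copy of $g_{i'}$ or enters $\tilde F$. From $\tilde F$ it can only pass to the part $F$ of the other block, which can be left only through the gates of that block.

Finally, by K\"onig's theorem a biregular relation of positive degree contains the graph of a permutation. Deleting it lowers the degree by one and does not increase any $c(v)$. Since $r\le5m-1$, repeated deletion gives an example of degree $r$.
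\end{proof}

\end{document}
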